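\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Zt}{\mathbb{F}_2}
\newcommand{\Ft}{\mathbb{F}_t}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\title{The first odd and even partition numbers in a progression of prime modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p(n)$ be the partition function and fix $\eta>0$. We show that for all primes $t$ outside a set with a power-saving bound, every residue class mod $t$ contains integers $n,n'\ll t^{7/2+\eta}$ with $p(n)$ odd and $p(n')$ even. For every large prime $t$, more than half of the classes contain an $n<6t^{7/2}$ with $p(n)$ odd. Ono's bound for the first odd value in a general progression has exponent $7$.

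The main obstacle is the deep pole that the generating function acquires at level $t$. We remove it by multiplying by an auxiliary polynomial and applying a power of the Cartier operator.
\end{abstract}

\section{Parity in progressions. Sections of polynomials in $M$}\label{s1}

Subbarao \cite{Su} conjectured that $p(n)$ takes each parity infinitely often in every arithmetic progression. Ono \cite{O2} proved this for even values and Radu \cite{R} for odd values. As with primes in progressions, one then wants to know how soon the first such value appears. Ono \cite{O1}, \cite{O2} showed that the first odd value in a class mod $t$ has $n\le 10^{10}t^7$. Recently Wang \cite{W} proved that each parity occurs $\gg X^{4/5}/\log X$ times up to $X$. His Theorem 1.2 also gives both parities with $n\ll t^6$ in every class mod $t$, provided $t$ is a power of $2$.

This paper treats prime moduli. Below, $C$ is an absolute constant, $0<\eta<1/6$ and $\varepsilon>0$. Implied constants may depend on $\eta$ and $\varepsilon$. We prove:

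\begin{enumerate}
\item[(1)] For every prime $t>2^{14}$, at least $(t+1)/2$ of the classes mod $t$ contain an $n<6t^{7/2}$ with $p(n)$ odd.
\item[(2)] For all but $O(T^{1-2\eta+\varepsilon})$ primes $t\le T$, every class mod $t$ contains an $n\le Ct^{7/2+\eta}$ with $p(n)$ odd.
\item[(3)] For all but $O(T^{1-\eta/2+\varepsilon})$ primes $t\le T$, every class mod $t$ contains an $n\le Ct^{7/2+\eta}$ with $p(n)$ even.
\end{enumerate}

These statements fall short of a full answer. We do not remove the exceptional primes or treat composite moduli, and a coin-tossing model suggests that the truth is near $t\log t$.

The generating function of a class mod $t$ is a function on a curve in characteristic $2$, of genus $O(t^3)$, described in section \ref{s2}. It has a pole of order $t^2$ at nearly all of the $(t^2-1)/2$ cusps, so a direct count of zeros can only give the exponent $4$. In section \ref{s3} we multiply by a polynomial found by linear algebra, in the manner of Stepanov's method, and then apply a power of the Cartier operator. This makes the poles small. (That $U_p$ contracts modular forms mod $p$ goes back to Serre \cite{Se2}.) To see that the result is non-zero we need many small odd values of $p(n)$ with $24n-1$ of prescribed quadratic character. Section \ref{s4} finds them, using Wang's work and Heath-Brown's quadratic large sieve, and proves (1) and (2). Even values require a cubic relation in place of a linear one, and sections \ref{s5} and \ref{s6} prove (3).

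We start with the facts about level $1$ that will be used. For a Laurent series $f$ in $q$, $\ord f$ is the least exponent appearing in $f$.

\begin{definition}
$c(N)$ is the reduction mod $2$ of $p(n)$ when $N=24n-1$ with $n\ge0$, and is $0$ for all other $N$. $M$ in $\Zt((q))$ is $\sum c(N)q^N=q^{-1}+q^{23}+\cdots$.
\end{definition}

Thus $M=q^{-1}\prod(1-q^{24n})^{-1}$. Since $j\equiv1/\Delta$ mod $2$, we have $M^3=j(q^3)$.

\begin{definition}
Let $f=\sum a_nq^n$. If $Q$ is a power of $2$, the \emph{section} $f_{[\rho]}$ of $f$ mod $Q$ is the sum of the terms with $n\equiv\rho$ mod $Q$. If $b\ge5$ is prime, $T_bf=\sum a_{bn}q^n+f(q^b)$ and $H_b=T_bM$. We also set $H_1=M$.
\end{definition}

All exponents in $H_b$ are $\equiv-b$ mod $24$, and the only negative one is $-b$.

\begin{theorem}[{Wang \cite[Lemmas 2.1, 2.4, 2.5]{W}}]\label{wang}
\leavevmode
\begin{enumerate}
\item[(a)] $T_b$ stabilizes $\Zt[M]$.
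\item[(b)] Let $Q\ge16$ be a power of $2$ and $\kappa=Q^2/8-Q$. There is a subfield of $\Zt((q))$, cyclic of degree $Q/8$ over $\Zt(M)$, and a generator $\varphi$ of its Galois group, with the following property. For each $f$ in $\Zt[M]$ and each $\rho$ mod $Q$, $M^\kappa f_{[\rho]}$ lies in this field and is integral over $\Zt[M]$, and $\varphi(f_{[\rho]})=f_{[9\rho]}$.
\end{enumerate}
\end{theorem}

Note that the powers of $9$ mod $Q$ are just the classes $\equiv1$ mod $8$. The next lemma with $n=1$ is essentially Lemma 2.2 of \cite{W}, and Lemma \ref{small} is a variant of the argument for Proposition 3.1 there.

\begin{lemma}\label{norm}
Let $u\ne0$ be a form of degree $n$, with coefficients in $\Zt$, in sections mod $Q$ of elements of $\Zt[M]$. Then $\sum_{0\le i<Q/8}\ord\varphi^i(u)\le nQ^3/64$.
\end{lemma}

\begin{proof}
$M^{n\kappa}u$ is integral over $\Zt[M]$. So its norm is a non-zero polynomial in $M$, and has order $\le0$. The sum is therefore at most $n\kappa Q/8$.
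\end{proof}

\begin{lemma}\label{small}
Let $Q\ge32$. Let $b\le Q^3/64$ be $1$ or a prime $\ge5$. There is a set $A_b$ of $Q/16$ integers in $[1,Q^2]$, distinct mod $Q$, each of which is the order of a section of $H_b$ mod $Q$.
\end{lemma}

\begin{proof}
The $Q/8$ sections with $\rho\equiv-b$ mod $8$ are conjugate. One has order $-b$, and so the others are non-zero too, and have positive order. By Lemma \ref{norm} these positive orders add up to at most $Q^3/64+b\le Q^3/32$. So at most $Q/32$ of them exceed $Q^2$, and $Q/8-1-Q/32\ge Q/16$.
\end{proof}

\begin{lemma}\label{dim}
Fix $\rho$ mod $Q$, with $Q\ge16$. Consider the products of three sections of polynomials in $M$ of degree $\le d$, the three classes adding up to $\rho$. These span a space of dimension at most $Q^2+d$ over $\Zt$.
\end{lemma}

\begin{proof}
Let $u\ne0$ be in the span. Every conjugate of $u$ has order $\ge-3d$. By Lemma \ref{norm}, $-3d\le\ord u\le 3Q^3/64+3d(Q/8-1)$. Also $\ord u\equiv\rho$ mod $Q$. This leaves at most $3Q^2/64+3d/8+1$ possible orders.
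\end{proof}

One class mod $t$ can be disposed of at once.

\begin{theorem}\label{zero}
Let $t>2^{14}$ be prime. Then $p(n)$ takes both parities among the $n<t^2$ with $t\mid 24n-1$.
\end{theorem}

\begin{proof}
Take $Q=128$ and $H=H_t=q^{-t}+\sum_{m>0}c(tm)q^m+O(q^{23t})$. We show that $c(tm)$ is not constant on the $m\equiv-t$ mod $24$ with $0<m<23t$.

If it is always $0$, the orders of the $16$ conjugates of $H_{[-t]}$ add up to at least $15\cdot23t-t$. This contradicts Lemma \ref{norm}.

Suppose it is always $1$. There are $16$ integers $\equiv-t$ mod $24$ between $0$ and $384$, and just one is $\equiv-t$ mod $128$. Choose three of the others of the form $m,m+24,m+48$. For each of these, $m'$, we have $H_{[m']}=q^{m'}/(1+q^{384})+O(q^{23t})$. Hence
\[
u=H_{[m]}H_{[m+48]}+H_{[m+24]}^2=O(q^{23t}).
\]
One conjugate of $u$ has order exactly $-2t$, so $u\ne0$. Two further conjugates have order $\ge-t$, and the rest have positive order. So Lemma \ref{norm} gives $19t\le2^{16}$, which is false.
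\end{proof}

\section{The level $t$ function field}\label{s2}

Let $t\ge5$ be prime and $\chi$ the Legendre symbol mod $t$. Let $k$ be an algebraic closure of $\Zt$, and $\zeta$ in $k$ a primitive $t$th root of unity.

\begin{definition}
$y=M(q^t)$. For $b$ in $\Ft$, $M_b=M(\zeta^bq)$, while $M_\infty=M(q^{t^2})$. $L\subset k((q))$ is the field generated over $k(y)$ by these $t+1$ series. For $a$ in $\Ft$,
\[
F_a=\sum_{N\equiv a\ (t)}c(N)q^N=\sum_{b\in\Ft}\zeta^{-ab}M_b .
\]
\end{definition}

So $F_a$ records the parity of $p(n)$ on the class $24n-1\equiv a$ mod $t$.

\begin{lemma}\label{roots}
The $t+1$ series $M_b$ are the roots of a polynomial with coefficients in $k(y)$.
\end{lemma}

\begin{proof}
The sum of their $i$th powers is $(T_tM^i)(q^t)$, which lies in $\Zt[y]$ by Theorem \ref{wang}(a). So $\sum_b M_bZ/(1-M_bZ)$ is a power series in $Z$ with coefficients in $k(y)$. Being rational over an extension of $k(y)$, it is rational over $k(y)$, with the same reduced denominator. As the $M_b$ are distinct and non-zero, this denominator is $\prod(1-M_bZ)$.
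\end{proof}

Put $J=y^3=j(q^{3t})$. The cubes $M_b^3$ are distinct, and are the roots of the mod $2$ reduction of the classical level $t$ modular equation over $k[J]$. In particular the $M_b$ are integral over $k[y]$. Let $L_0$ be the splitting field of that equation over $k(J)$. We use the following result of Igusa (\cite{I1}, \cite{I2}; see also \cite{KM}). \emph{$L_0$ is the function field of $X(t)$ over $k$. It has genus $1+(t^2-1)(t-6)/24$, and its Galois group over $k(J)$ is $PSL_2(\Ft)$, acting on the roots as on the projective line.}

\begin{theorem}\label{field}
\leavevmode
\begin{enumerate}
\item[(a)] $L$ is Galois over $k(y)$. Its group $\Gamma$ is $PSL_2(\Ft)$, acting on the subscripts of the $M_b$ by fractional linear maps.
\item[(b)] There are $(t^2-1)/2$ places of $L$ over $y=\infty$ (the \emph{cusps}), permuted transitively by $\Gamma$. The completion at one of them, $P$, is $k((q))$.
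\item[(c)] The genus $\gamma$ of $L$ satisfies $2\gamma-2\le 5t^3/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
$k(y)$ is cyclic of degree $3$ over $k(J)$, and $PSL_2(\Ft)$ is simple and non-abelian. So $L_0(y)$ has degree $3$ over $L_0$, and has group $PSL_2(\Ft)$ over $k(y)$. By Lemma \ref{roots}, $L$ is Galois over $k(y)$. An automorphism of $L$ over $L_0(y)$ permutes the $M_b$ and fixes their distinct cubes, so it is trivial. Thus $L=L_0(y)$.

The substitution $q\to\zeta q$ gives an element of $\Gamma$ that fixes $M_\infty$ and takes $M_b$ to $M_{b+1}$. After changing the identification of the roots with the projective line by an element of $PGL_2(\Ft)$, we may assume that this element is $b\to b+1$ and that $M_0$ corresponds to $0$. Then each $M_b$ corresponds to $b$, giving (a).

The inclusion $L\subset k((q))$ defines a place $P$ at which $M_0$ has order $-1$ and $y$ has order $-t$. This gives (b).

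Finally $L/L_0$ is tame, and can ramify only at zeros and poles of $J$. On $X(t)$ there are at most $t(t^2-1)/2$ zeros and $(t^2-1)/2$ poles. So Hurwitz's formula gives $2\gamma-2\le(t^2-1)\bigl((t-6)/4+t+1\bigr)$.
\end{proof}

\begin{definition}
For $w\ne0$ in $\Ft$, $\sigma_w$ is the element $b\to-w^2/b$ of $\Gamma$.
\end{definition}

\begin{lemma}\label{conj}
If $a\ne0$, then
\[
\sigma_w(F_a)=M_\infty+F_0+\sum_{\chi(N)=\chi(a)}c(N)\Bigl(\sum_{x^2=4aNw^2}\zeta^x\Bigr)q^N ,
\]
the inner sum being over $x$ in $\Ft$.
\end{lemma}

\begin{proof}
The term $b=0$ of $F_a$ goes to $M_\infty$. In the image of the other terms, $c(N)q^N$ is multiplied by $\sum_{b\ne0}\zeta^{ab+Nw^2/b}$. When $t\mid N$ this is $1$. Otherwise the number of $b$ with $ab+Nw^2/b=x$ is $1+\chi(x^2-4aNw^2)$. This is odd precisely when $x^2=4aNw^2$.
\end{proof}

\section{Removing the pole}\label{s3}

Throughout this section $a\ne0$ is in $\Ft$, $s=\chi(a)$, and $Q=2^m\ge16$.

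\begin{definition}
An \emph{$s$-list} mod $Q$ is a set $\cN$ of integers $N$ with $0<N<t$, each of which is the least integer in its class mod $Q$ satisfying $c(N)=1$ and $\chi(N)=s$.
\end{definition}

The members of a list are odd, and distinct mod $Q$. Fix an $s$-list $\cN$ with $R\ge4$ members. Let $d$ be the least multiple of $Q$ exceeding $4t/R$, and put $E=(td+1)/Q$.

\begin{definition}
$W$ is the space of $\Zt$-linear combinations $h$ of $y,y^2,\dots,y^d$ such that no negative multiple of $Q$ appears as an exponent in $q^{-t^2}h$. An integer $e$ \emph{belongs to} $N$ in $\cN$ if $te\equiv N$ mod $Q$ and some element of $W$ has degree $e$ in $y$.
\end{definition}

\begin{lemma}\label{degrees}
At least $R/3$ members of $\cN$ each have at least $d/(4Q)$ integers belonging to them.
\end{lemma}

\begin{proof}
$q^{-t^2}h$ is a series in $q^t$ of order $\ge-t(t+d)$. So $W$ is defined by at most $(t+d)/Q\le Rd/(2Q)$ linear conditions. Hence at most $Rd/(2Q)$ of the integers $1,\dots,d$ fail to be degrees of elements of $W$. For each $N$ there are $d/Q$ integers $e$ in this range with $te\equiv N$ mod $Q$. So at most $2R/3$ members lose more than three quarters of theirs.
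\end{proof}

Let $\mathcal C$ be the Cartier operator on the differentials of $L$; see \cite{Se1}. It is additive and commutes with $\Gamma$. At any place, with uniformizer $z$, it takes $\sum a_nz^n\,dz/z$ to $\sum a_{2n}^{1/2}z^n\,dz/z$. In particular it preserves regularity at each place.

\begin{definition}
$U:k((q))\to k((q))$ takes $\sum a_nq^n$ to $\sum a_{Qn}^{1/Q}q^n$. For $h$ in $W$, $g_h$ in $L$ is defined by
\[
g_h\,dy/y=\mathcal C^m(F_ah\,dy/y).
\]
\end{definition}

Every exponent in $y$ is odd, so $dy/y=dq/q$. It follows that $g_h=U(F_ah)$, and more generally that $\sigma(g_h)=U(\sigma(F_a)h)$ for $\sigma$ in $\Gamma$.

\begin{lemma}\label{poles}
$g_h\,dy/y$ is regular away from the cusps, and $\ord\sigma(g_h)\ge-E$ for every $\sigma$ in $\Gamma$.
\end{lemma}

\begin{proof}
$F_a$ is integral over $k[y]$ and $h/y$ is a polynomial. So $F_ah\,dy/y$ is regular away from the cusps, and so is its image under $\mathcal C^m$.

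Now $\sigma(F_a)$ is a $k$-linear combination of the $M_b$. For $b\ne\infty$, $\ord(M_bh)\ge-td-1$. And $M_\infty h=q^{-t^2}h+O(q^{-td})$, while $U(q^{-t^2}h)$ has no negative exponents by the definition of $W$.
\end{proof}

\begin{definition}
For each $N$ in $\cN$, $x_N$ is a fixed element of $\Ft$ with $Q^2x_N^2=4aN$.
\end{definition}

\begin{lemma}\label{lead}
Suppose $e$ belongs to $N$, and $h$ in $W$ has degree $e$. Then for each $w\ne0$,
\[
\sigma_w(g_h)=(\zeta^{wx_N}+\zeta^{-wx_N})\,q^{(N-te)/Q}+\text{higher terms}.
\]
In particular $g_h\ne0$.
\end{lemma}

\begin{proof}
Multiply the formula of Lemma \ref{conj} by $h=q^{-te}(1+O(q^t))$. We look for exponents that are divisible by $Q$ and at most $N-te$. Note that $N-te<0$ and $N\le t-2$.

There are none in $q^{-t^2}h$, since $h$ is in $W$. There are none in $(M_\infty-q^{-t^2}+F_0)h$, which has order $\ge t-te$. The last sum in Lemma \ref{conj} has order $\ge-1$, so its product with $h-q^{-te}$ has order $\ge t-1-te$, and this contributes nothing either.

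What remains is the last sum times $q^{-te}$. The relevant terms come from $N'\equiv N$ mod $Q$ with $c(N')=1$ and $\chi(N')=s$, and the least such $N'$ is $N$. Its coefficient is $\zeta^{Qwx_N}+\zeta^{-Qwx_N}$, and $U$ takes the $Q$th root of this. The coefficient is non-zero because $wx_N\ne0$ and $t$ is odd.
\end{proof}

\begin{lemma}\label{count}
Let $g\ne0$ be a form of degree $n$ in the $g_h$, with coefficients in $\Zt$. Then
\[
Q(\ord g+nE)\le 2nt^3(t/R+Q).
\]
\end{lemma}

\begin{proof}
The divisor of $g\,(dy/y)^n$ has degree $n(2\gamma-2)$. By Lemma \ref{poles} it is effective away from the cusps, and has multiplicity $\ge-n(E+1)$ at each cusp. At $P$ the multiplicity is $\ord g-n$. So
\[
\ord g+nE\le n\bigl(2\gamma-2+\tfrac12(t^2-1)(E+1)\bigr).
\]
Multiply by $Q$, and use Theorem \ref{field}(c) and $d\le4t/R+Q$. The right side is then at most $n$ times
\[
\tfrac54t^3Q+\tfrac12t^2\bigl(4t^2/R+tQ+1+Q\bigr)\le2t^3(t/R+Q).\qedhere
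\]
\end{proof}

\begin{theorem}\label{odd}
Suppose there is an $s$-list mod $Q$ with $R\ge4$ members. Then for each $a$ with $\chi(a)=s$ there is an $N\equiv a$ mod $t$ with $c(N)=1$ and $N\le2t^3(t/R+Q)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{degrees} and \ref{lead}, some $g_h=U(F_ah)$ is non-zero. So $F_a\ne0$, and $Q\ord g_h\ge\ord F_a-td$. Apply Lemma \ref{count} with $n=1$.
\end{proof}

\section{Long lists. The first odd value}\label{s4}

\begin{theorem}
Statement (1) of section \ref{s1} holds.
\end{theorem}

\begin{proof}
Choose $Q$ with $Q^2<t\le4Q^2$; then $Q\ge128$. At least half the members of the set $A_1$ of Lemma \ref{small} have the same character $s$. So there is an $s$-list with $R=Q/32$ members. By Theorem \ref{odd}, each of the $(t-1)/2$ classes $a$ with $\chi(a)=s$ contains an $N=24n-1\le130t^{7/2}$ with $p(n)$ odd. Theorem \ref{zero} supplies one more class.
\end{proof}

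To obtain lists of both signs we average over $t$. Write $\chi_t$ for the Legendre symbol mod $t$. The following is a special case of Corollary 2 of Heath-Brown \cite{HB}. For complex $\alpha_N$,
\begin{equation}\label{HB}\tag{$*$}
\sum_{\substack{T<t\le2T\\ t\ \mathrm{prime}}}\Bigl|\sum_{1\le N\le T}\alpha_N\chi_t(N)\Bigr|^2\ll T^{1+\varepsilon}\sum_{N_1N_2\ \mathrm{a\ square}}|\alpha_{N_1}\alpha_{N_2}| .
\end{equation}

\begin{definition}\label{param}
$T$ is large in terms of $\eta$, and $B=T^{2\eta}$. $Q$ is the largest power of $2$ with $BQ^2\le T/4$.
\end{definition}

Thus $\frac14T^{1/2-\eta}<Q\le\frac12T^{1/2-\eta}$. Since $\eta<1/6$, we have $B\le Q$.

\begin{lemma}\label{rich}
For all but $O(T^{1-2\eta+\varepsilon})$ primes $t$ in $(T,2T]$, the following holds for both signs $s$. At least $Q/96$ classes mod $Q$ contain an $N$ with $0<N\le T/4$, $c(N)=1$ and $\chi_t(N)=s$.
\end{lemma}

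\begin{proof}
Consider the pairs $(b,m)$ with $b$ prime, $5\le b\le B$, and $m$ in the set $A_b$ of Lemma \ref{small}. Their number $Z$ is $\gg BQ/\log T$, and always $bm\le T/4$. Let $\alpha_N$ be the number of pairs with $bm=N$, so that $\alpha_N\le\log T$.

There are $O(T\log T)$ pairs $N_1,N_2\le T$ whose product is a square. So by \eqref{HB}, the number of $t$ with $|\sum\alpha_N\chi_t(N)|>Z/3$ is
\[
\ll T^{2+\varepsilon}/(BQ)^2\ll T^{1+\varepsilon}/B.
\]
For any other $t$ and either sign $s$, at least $Z/3$ pairs have $\chi_t(bm)=s$. So for some $b$ there are at least $Q/48$ elements $m$ of $A_b$ with $\chi_t(bm)=s$.

For each of these, $q^m$ appears in $H_b$. So either $c(bm)=1$, or $b\mid m$ and $c(m/b)=1$. One of the alternatives holds for at least half of the $m$. The resulting integers $bm$, or $m/b$, have character $s$ and are distinct mod $Q$.
\end{proof}

\begin{theorem}
Statement (2) of section \ref{s1} holds.
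\end{theorem}

\begin{proof}
Take $t$ as in Lemma \ref{rich}. Discard the class $-1$ mod $Q$, and in each remaining class take the least $N$ with $c(N)=1$ and $\chi_t(N)=s$. This gives an $s$-list with at least $Q/96-1$ members, for each $s$. The bound in Theorem \ref{odd} is then at most an absolute constant times $T^4/Q$, and so at most an absolute constant times $t^{7/2+\eta}$. Theorem \ref{zero} handles $a=0$. Now sum over dyadic ranges of $t$.
\end{proof}

\begin{remark}
The exceptional primes in (2) are those for which we cannot exclude that the small $N$ with $c(N)=1$ nearly all have the same quadratic character.
\end{remark}

\section{Cubic relations. A criterion for an even value}\label{s5}

We return to the setting of section \ref{s3}, and suppose in addition that every member of $\cN$ is less than $t/3$.

\begin{definition}
$N_0$ is the least integer $\ge-1$ that is $\equiv-1$ mod $24$ and $\equiv a$ mod $t$. $A=q^{N_0}/(1+q^{24t})$. For $h$ in $W$, $S_h=U(Ah)$.
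\end{definition}

So $A$ is what $F_a$ would be if $p(n)$ were odd throughout our class. The first even value occurs at $24n-1=\ord(F_a+A)$. We shall find a cubic relation satisfied by the $S_h$ but not by the $g_h$.

\begin{lemma}\label{Sside}
The products $S_{h_1}S_{h_2}S_{h_3}$ span a space of dimension at most $3Q(Q^2+d)$ over $\Zt$.
\end{lemma}

\begin{proof}
Write $h=f(q^t)$ with $f$ in $\Zt[M]$ of degree $\le d$, and put $z=q^{24t}$. Then $A=(1+z)^{-Q}q^{N_0}(1+z+\cdots+z^{Q-1})$. Since $S_h^Q$ is the section $(Ah)_{[0]}$,
\[
S_h^Q=(1+z)^{-Q}q^{N_0}\sum_{0\le i<Q}z^if_{[\rho-24i]}(q^t),
\]
where $t\rho\equiv-N_0$ mod $Q$. So the $Q$th power of a product of three $S_h$ is
\[
(1+z)^{-3Q}q^{3N_0}\sum_{0\le i<3Q}z^iu_i(q^t),
\]
with $u_i$ in the space of Lemma \ref{dim} attached to the class $3\rho-24i$. The $Q$th power map is additive and injective, and the result follows.
\end{proof}

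\begin{definition}
A triple $(N_1,N_2,N_3)$ of members of $\cN$ is \emph{proper} if the $N_i$ are distinct and $x_{N_1}+x_{N_2}+x_{N_3}\ne0$. For $\cN'\subset\cN$, $D(\cN')$ is the number of distinct pairs
\[
(N_1+N_2+N_3,\ x_{N_1}+x_{N_2}+x_{N_3})\in\mathbb Z\times\Ft
\]
arising from proper triples in $\cN'$. $D$ is the least value of $D(\cN')$ over subsets with at least $R/3$ members.
\end{definition}

\begin{lemma}\label{gside}
The products $g_{h_1}g_{h_2}g_{h_3}$ span a space of dimension at least $dD/(32Q)$ over $\Zt$.
\end{lemma}

\begin{proof}
It is enough to bound the dimension of their span $V$ over $k$. Let $V_\mu$ consist of the $g$ in $V$ with $\ord\sigma_w(g)\ge\mu$ for all $w\ne0$. Sending $g$ to the coefficients of $q^\mu$ in the $\sigma_w(g)$ embeds $V_\mu/V_{\mu+1}$ in the space of $k$-valued functions of $w\ne0$. We extend these functions by $0$ at $w=0$. The $t$ characters $w\to\zeta^{wx}$ form a basis for the functions on $\Ft$.

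Let $\cN'$ be the subset given by Lemma \ref{degrees}. Take a proper triple in $\cN'$, write $x_i$ for $x_{N_i}$, and take $h_i$ of degree $e_i$ belonging to $N_i$. By Lemma \ref{lead}, $g_{h_1}g_{h_2}g_{h_3}$ lies in $V_\mu$, where
\[
Q\mu=N_1+N_2+N_3-t(e_1+e_2+e_3).
\]
Its image is the sum of the eight characters with $x=\pm x_1\pm x_2\pm x_3$; this sum does vanish at $w=0$.

No non-empty subsum of $x_1+x_2+x_3$ is $0$. For the $x_i$ are non-zero, their squares are distinct, and the triple is proper. So the character with $x=x_1+x_2+x_3$ occurs exactly once among the eight, and is not cancelled. As each image involves at most eight characters, $\dim V_\mu/V_{\mu+1}$ is at least $1/8$ of the number of values $x_1+x_2+x_3$ arising with the given $\mu$.

Since $0<N_1+N_2+N_3<t$, $\mu$ determines both $\sum N_i$ and $\sum e_i$. For a fixed triple we get at least $d/(4Q)$ values of $\sum e_i$ by varying $e_1$. So there are at least $D\cdot d/(4Q)$ distinct pairs $(\mu,x_1+x_2+x_3)$. Summing over $\mu$ gives the lemma.
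\end{proof}

\begin{theorem}\label{even}
Suppose that $dD>96Q^2(Q^2+d)$. Then there is an $n$ with $p(n)$ even, $24n-1\equiv a$ mod $t$, and $24n-1\le6t^3(t/R+Q)$.
\end{theorem}

\begin{proof}
Both $g_h$ and $S_h$ are $\Zt$-linear in $h$. Fix a basis of $W$. By Lemmas \ref{Sside} and \ref{gside}, some cubic form over $\Zt$ vanishes at the corresponding $S_h$, but takes a value $g\ne0$ at the corresponding $g_h$. In particular $F_a\ne A$.

Let $X=\ord(F_a+A)$. Each $g_h+S_h$ has order $\ge(X-td)/Q$, while each $g_h$ and each $S_h$ has order $\ge-E$. So $\ord g\ge(X-td)/Q-2E$, and $X\le Q(\ord g+3E)$. Apply Lemma \ref{count} with $n=3$.
\end{proof}

\section{Sums of square roots mod $t$. The first even value}\label{s6}

We must show that $D$ is nearly $Q^3$ for most $t$. The first step rests on the classical divisor bound for three integers with given sum and given sum of squares.

\begin{lemma}\label{three}
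Let $S$ be an integer and $\xi$ a real number. There are $O(T^\varepsilon)$ triples of real numbers $r_i$, with each $r_i^2$ an integer in $[1,T]$, such that $\sum r_i=\xi$ and $\sum r_i^2=S$.
\end{lemma}

\begin{proof}
Write $r_i=m_i\sqrt{\delta_i}$, with $\delta_i$ squarefree and $m_i\ne0$ an integer. The square roots of distinct squarefree integers are linearly independent over $\mathbb Q$.

Suppose some $\delta_i$ differs from the other two. Then $r_i$ is one of the at most three non-zero terms of $\xi$ in this basis. The other two $r$'s then have known sum and known sum of squares, and are determined up to order.

Suppose all the $\delta_i$ equal $\delta$. Then $\delta$ divides $S\le 3T$, so there are $O(T^\varepsilon)$ choices for it. Given $\delta$, both $\sum m_i$ and $\sum m_i^2$ are known. The differences $u=m_1-m_2$ and $v=m_2-m_3$ determine the $m_i$, and
\[
2(u^2+uv+v^2)=3\textstyle\sum m_i^2-(\sum m_i)^2.
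\]
This equation has $O(T^\varepsilon)$ solutions.
\end{proof}

\begin{definition}
$\Pi(N_1,\dots,N_6)$ is the product of the $64$ expressions $\pm\sqrt{N_1}\pm\cdots\pm\sqrt{N_6}$. It is a polynomial in the $N_i$ with integer coefficients. If $\cA$ is a set of integers in $[1,T]$, $I_t(\cA)$ is the number of sextuples from $\cA$ with $N_1+N_2+N_3=N_4+N_5+N_6$ and $t\mid\Pi$.
\end{definition}

\begin{lemma}\label{energy}
For all but $O(T^{1-\eta/2})$ primes $t$ in $(T,2T]$,
\[
I_t(\cA)\ll T^\varepsilon|\cA|^3+T^{\eta/2-1}|\cA|^5 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{three} there are $O(T^\varepsilon|\cA|^3)$ sextuples with equal sums and $\Pi=0$. There are at most $|\cA|^5$ others with equal sums. For each of these, $0<|\Pi|\le(6\sqrt T)^{64}$, so $\Pi$ has $O(1)$ prime factors exceeding $T$. Their total contribution to $\sum_tI_t(\cA)$ is therefore $O(|\cA|^5)$.
\end{proof}

Our lists depend on $t$, so we place them inside a small set that does not. Let $T$, $B$ and $Q$ be as in Definition \ref{param}, and put $\Lambda=\lceil T^{\eta/2}\rceil$.

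\begin{definition}
In each class mod $Q$, run through the $N$ with $0<N\le T/4$ and $c(N)=1$ in increasing order. Keep $N$ if its squarefree part has not yet occurred in that class, and stop if $\Lambda$ integers have been kept. $\cA$ is the set of all the integers kept.
\end{definition}

Note that $|\cA|\le\Lambda Q$.

\begin{lemma}\label{inside}
For all but $O(T^{1-\eta/2+\varepsilon})$ primes $t$ in $(T,2T]$, and for both signs $s$, $\cA$ contains an $s$-list mod $Q$ with $R=\lfloor Q/200\rfloor$ members.
\end{lemma}

\begin{proof}
Call a class mod $Q$ \emph{bad} for $t$ if $\Lambda$ integers were kept from it, and $\chi_t$ is constant on them. These integers have distinct squarefree parts. So by \eqref{HB}, a given class is bad for $O(T^{1+\varepsilon}/\Lambda)$ primes $t$. Hence all but $O(T^{1+\varepsilon}/\Lambda)$ primes have at most $Q/400$ bad classes.

Take such a prime that also satisfies Lemma \ref{rich}. From the $Q/96$ classes of that lemma discard the bad ones and the class of $-1$. At least $R$ classes remain. In each of them let $N$ be the least integer with $c(N)=1$ and $\chi_t(N)=s$. No earlier integer of the class with $c=1$ has the same squarefree part as $N$, since it would have the same character. So $N$ was kept, unless $\Lambda$ integers had been kept before it. But those would all have character $-s$, and the class would be bad.
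\end{proof}

\begin{theorem}
Statement (3) of section \ref{s1} holds.
\end{theorem}

\begin{proof}
We may assume $\varepsilon<\eta/4$. Let $t$ satisfy Lemmas \ref{energy} and \ref{inside}. Since $|\cA|^2\ll T^\eta Q^2\le T^{1-\eta}$, the first term in Lemma \ref{energy} dominates, and
\[
I_t(\cA)\ll T^{3\eta/2+\varepsilon}Q^3 .
\]
Fix $a\ne0$, and let $\cN\subset\cA$ be the $\chi_t(a)$-list of Lemma \ref{inside}. Its members are less than $t/3$.

Let $\cN'\subset\cN$ have at least $R/3$ members. Given $N_1$ and $N_2$, at most one $N_3$ makes $x_{N_1}+x_{N_2}+x_{N_3}$ vanish. So $\cN'$ has $\gg Q^3$ proper triples. Suppose two of them give the same pair in $\mathbb Z\times\Ft$. The $x_N$ are a fixed non-zero multiple of square roots of the $N$ in an algebraic closure of $\Ft$. So $t$ divides $\Pi$, and the resulting sextuple is counted by $I_t(\cA)$. By Cauchy's inequality,
\[
D\gg Q^6/I_t(\cA)\gg T^{-3\eta/2-\varepsilon}Q^3 .
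\]
Now $d$ has order of magnitude $T/Q$, which is that of $BQ$. So
\[
dD\gg T^{\eta/2-\varepsilon}Q^4,
\]
while $Q^2(Q^2+d)\ll Q^4$, because $B\le Q$. Thus Theorem \ref{even} applies once $T$ is large. It gives an even value with $n$ at most an absolute constant times $T^4/Q$, and so at most an absolute constant times $t^{7/2+\eta}$. Theorem \ref{zero} handles $a=0$, and we again sum over dyadic ranges.
\end{proof}

\end{document}
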